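# School Choice with Witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deferred Acceptance (DA) can place students at schools they would gladly trade, and no strategy-proof mechanism recovers this loss. Some manipulable mechanisms have one equilibrium that Pareto-dominates DA. This paper shows that a mechanism can dominate DA in all of its undominated equilibria, without adding a seat. Take any rule that weakly Pareto-dominates DA, such as Kesten's efficient rule. We construct a finite mechanism in which every equilibrium in undominated strategies, whether pure, mixed or correlated, selects exactly that rule's matching. The result allows arbitrary capacities and priorities, outside options and unassigned students. It becomes false if either undominated play or equilibrium is required alone.

**Keywords:** school choice, deferred acceptance, full implementation, undominated equilibrium.

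**JEL:** C72, C78, D47, D82.

## 1. Introduction

Many school districts assign seats by student-proposing Deferred Acceptance (DA). Families rank schools, the district applies its priorities, and nobody gains from misreporting. The resulting matching need not be efficient, however. In New York City, thousands of students could have been moved to schools they preferred without harming anyone else (Abdulkadiroğlu, Pathak and Roth, 2009).

These gains are easy to compute and hard to collect. Efficiency-Adjusted Deferred Acceptance (EADA; Kesten, 2010) finds an efficient matching that every student weakly prefers to DA. But it does so for the reported preferences, and every rule that improves on DA can be manipulated. Dur and Morrill (2020) therefore ask whether a mechanism can dominate DA *in equilibrium*. They exhibit a mechanism that always has one such equilibrium. A district does not choose which equilibrium is played, so the stronger question remains: can a mechanism guarantee efficiency, and at least the DA assignment for every student, in all of its equilibria? To our knowledge, this question has been open.

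Our first results show what a positive answer requires. If every Nash equilibrium outcome of a mechanism weakly dominates DA, then every such outcome equals DA. The same holds for the outcomes of undominated strategies in a finite mechanism.

Our main result is that the two requirements together permit every improvement. For any rule that weakly dominates DA, there is a finite mechanism whose undominated equilibria all yield that rule. This includes mixed and correlated equilibria. The mechanism uses no money or lotteries, and it respects capacities both on and off the equilibrium path.

In the mechanism, each student ranks schools and testifies about the rankings of the others. She may claim a school better than her DA assignment if certain witnesses vouch for the preferences that entitle her to it. A witness whose testimony is contradicted loses her own seat. The difficulty is that an unassigned student has no seat to lose, so she may testify arbitrarily even in equilibrium. We therefore let each claim determine its own witnesses, and we prove that one of them always has a seat at stake, whatever the claimant's true preferences are.

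Section 2 reviews earlier work. Section 3 contains the model and the results, and Section 4 concludes. Two proofs are deferred to the Appendix.

## 2. Related Literature

**Strategy-proof improvements.** No strategy-proof mechanism Pareto-dominates DA (Abdulkadiroğlu, Pathak and Roth, 2009; see also Kesten, 2010). Alva and Manjunath (2019) and Pápai (2026) generalize this impossibility. With coarse priorities, Erdil and Ergin (2008) show that no strategy-proof mechanism always selects a stable matching that is undominated among stable matchings. Our theorem implements the rules that these results exclude.

**Improvements in one equilibrium.** Bando (2014) shows that the EADA matching is a strictly strong Nash equilibrium outcome of the DA game. Dur and Morrill (2020), the closest paper to ours, show that DA restricted to two applications always has an undominated pure equilibrium that dominates DA. They also prove that a mechanism that improves on DA for the submitted preferences does not do so in equilibrium. Our mechanism escapes their negative result because it can fall below DA off the equilibrium path.

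Cerrone, Hermstrüwer and Ortega (2026) obtain one equilibrium that weakly dominates DA when Immediate Acceptance is followed by appeals that add seats. We use their device of granting an appeal without evicting anyone, and then remove the overbooking that it causes. All three papers establish the existence of a good equilibrium. Our theorem covers every undominated one.

**Full implementation.** Palfrey and Srivastava (1991) show that undominated Nash equilibrium is a very permissive solution concept. Jackson (1992) criticizes the unbounded mechanisms on which such results rest. Jackson, Palfrey and Srivastava (1994) and Sjöström (1994) give bounded mechanisms for economic environments, and we take our basic design from them: agents report on themselves and on others, and an agent's report on herself only selects from a menu.

Their constructions punish false reports with an outcome that is strictly worse than the equilibrium one. That approach suits markets in which every student is sure of a seat and ranks being unassigned last. In the general school choice model, a student may already receive the worst outcome that her outside option allows, and the set of such students depends on the reports. Handling these students, including in mixed equilibria, is the new part of our argument.

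## 3. Model

A market consists of:

- a finite set $I$ of at least three students;
- a finite set $S$ of at least two schools, with capacities $q_s\ge 1$;
- a strict priority order over students at each school.

In smaller markets DA is efficient, so there is nothing to improve.

Each student has a strict preference over $S\cup\{\emptyset\}$, where $\emptyset$ means being unassigned. She evaluates lotteries by any expected utility consistent with that preference. A *list* is a ranking of a subset of $S$. A student's true list ranks the schools that she prefers to $\emptyset$.

A *matching* gives each student a school or $\emptyset$ and respects capacities. The *enrolment* of a school is the number of students assigned to it. A student and a school *block* a matching if she prefers the school to her assignment, and the school has a vacancy or admits someone of lower priority. A matching is *stable* if it assigns only listed schools and has no blocking pair.

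For a profile $R$ of lists, $\mathrm{DA}(R)$ is the student-optimal stable matching, and $T(R)$ is the set of students that it assigns to schools. We identify $R_{-i}$ with the profile in which $i$ has the empty list. We use four classical facts.

- DA is stable, and every student weakly prefers it to every other stable matching (Gale and Shapley, 1962).
- Its outcome does not depend on the order of proposals (McVitie and Wilson, 1971).
- It is strategy-proof for students (Dubins and Freedman, 1981; Roth, 1982).
- All stable matchings assign the same students and have the same enrolments. This is the rural hospitals theorem (Roth, 1986).

**Definition 1.** An *improvement rule* $F$ maps each profile $R$ of lists to a matching that every student weakly prefers to $\mathrm{DA}(R)$, according to her list in $R$.

EADA with full consent is a Pareto-efficient improvement rule (Kesten, 2010).

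A *mechanism* gives each student a set of messages and maps message profiles to matchings. It is *finite* if the message sets are finite. Students know each other's preferences, and the designer does not. A message is *undominated* if no other message weakly dominates it. Theorem 1 also holds, with the same proof, if domination by mixed strategies is allowed.

### 3.1 Preliminary Observations

The first lemma collects standard properties of DA. It is proved in the Appendix.

**Lemma 1.** *Fix a student $i$ and lists $R_{-i}$.*

*(a) There is a set $C_i(R_{-i})\subseteq S$ such that, for every list $r$, $\mathrm{DA}_i(r,R_{-i})$ is the first school of $C_i(R_{-i})$ on $r$, or $\emptyset$ if there is none.*

*(b) For every list $r$, we have $T(r,R_{-i})\setminus\{i\}\subseteq T(R_{-i})$, and no enrolment is lower in $\mathrm{DA}(r,R_{-i})$ than in $\mathrm{DA}(R_{-i})$. At most one member of $T(R_{-i})$ is missing from $T(r,R_{-i})$. If one is missing, we call her displaced. In that case $i$ is assigned and all enrolments are unchanged.*

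*(c) The set $T(r,R_{-i})$ and the enrolments of $\mathrm{DA}(r,R_{-i})$ depend on $r$ only through $\mathrm{DA}_i(r,R_{-i})$.*

*(d) For every profile $R$, a matching that weakly Pareto-dominates $\mathrm{DA}(R)$ assigns the same students and has the same enrolments.*

Fix an improvement rule $F$. For a student $i$ and a profile $P$, call $(i,P)$ an *upgrade* if $F_i(P)\ne \mathrm{DA}_i(P)$. Its *witnesses* are the students in $T(P)\setminus\{i\}$. The next lemma shows that $i$ cannot strip all her witnesses of their seats by changing her list.

**Lemma 2.** *Let $(i,P)$ be an upgrade. Then $i\in T(P)$, the school $F_i(P)$ lies outside $C_i(P_{-i})$, and some witness holds it in $\mathrm{DA}(P)$. Moreover, for every list $r$, some witness belongs to $T(r,P_{-i})$.*

*Proof.* Let $a=F_i(P)$ and $b=\mathrm{DA}_i(P)$. The list $P_i$ ranks $a$ above $b$, so $a\notin C_i(P_{-i})$. By Lemma 1(d), $i\in T(P)$ and the enrolment of $a$ is the same in $F(P)$ and $\mathrm{DA}(P)$. Hence another student holds $a$ in $\mathrm{DA}(P)$.

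All witnesses lie in $T(P_{-i})$, and a list $r$ displaces at most one of them. This proves the last claim when there are two or more witnesses.

Suppose that $h$ is the only witness and that $r$ displaces her. Then $i$ receives some $x\in C_i(P_{-i})$, and enrolments equal those of $\mathrm{DA}(P_{-i})$. Thus $x$ is occupied in $\mathrm{DA}(P_{-i})$, and therefore also in $\mathrm{DA}(P)$. The only schools occupied in $\mathrm{DA}(P)$ are $a$ and $b$. Since $a\notin C_i(P_{-i})$, we get $x=b$. Lemma 1(c) then gives $T(r,P_{-i})=T(P)\ni h$, a contradiction. ∎

### 3.2 Incentives

Neither equilibrium nor undominated play alone can support an improvement. Proposition 1 is an application of Maskin's (1999) monotonicity argument; compare Kojima and Manea (2010). Proposition 2 combines Jackson's (1992) argument for bounded mechanisms with the truncation argument of Abdulkadiroğlu, Pathak and Roth (2009). We include both to delimit the main theorem.

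**Proposition 1.** *Suppose that, at every preference profile, every pure Nash equilibrium outcome of a mechanism weakly Pareto-dominates DA. Then every such outcome equals DA.*

*Proof.* Let an equilibrium $m$ at true lists $R$ yield $\mu\ne\mathrm{DA}(R)$. Since $\mu$ dominates the student-optimal stable matching, some pair $(i,s)$ blocks it.

Change preferences as follows. Student $i$ ranks $s$ first and $\mu_i$ second. Every other student $k$ ranks $\mu_k$ first and finds no other school acceptable. Anything that a student now prefers to her assignment in $\mu$ she also preferred before, so $m$ remains an equilibrium. At the new profile DA assigns $i$ to $s$, so $\mu$ does not weakly dominate DA there, a contradiction. ∎

**Proposition 2.** *Suppose that, at every preference profile, every profile of undominated messages in a finite mechanism yields a matching that weakly Pareto-dominates DA. Then every such matching equals DA.*

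*Proof.* Suppose that undominated messages $m$ at true lists $R$ give $i$ a school $s$ that she prefers to $\mathrm{DA}_i(R)$. Then $s\notin C_i(R_{-i})$.

Now let $s$ be her only acceptable school. By finiteness, $m_i$ is either undominated for this preference or dominated by an undominated message. In both cases, some undominated message gives her $s$ against $m_{-i}$. But DA leaves her unassigned at the new profile, contradicting Lemma 1(d). ∎

### 3.3 Every Undominated Equilibrium Can Improve on DA

**Theorem 1.** *For every market and every improvement rule $F$, there is a finite mechanism with the following properties at every preference profile, where $R$ denotes the true lists.*

*(i) There is a pure Nash equilibrium in undominated messages.*

*(ii) Every correlated equilibrium supported on undominated messages yields $F(R)$ with probability one. In particular, so does every pure or mixed Nash equilibrium in undominated messages.*

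*(iii) Every message profile that survives two rounds of deleting all weakly dominated messages yields $F(R)$.*

*Proof.* We build a mechanism in which a student's list only selects from a menu, so that truthful lists are dominant. We then show that accurate testimony by the students in $T(R)$ produces $F(R)$, whatever the others say. Finally, we show that if some student in $T(R)$ is inaccurate, then some such student strictly gains by becoming accurate.

**Messages.** Student $i$ submits a list $R_i$ and a *testimony* $Q_i$. A testimony is either a profile of lists for the other students or a *waiver* $(j,X)$, where $j\ne i$ and $X\subseteq S$. Until the last step of the proof, $R$ denotes the submitted lists.

Student $k$ *endorses* a profile $P$ if $Q_k=P_{-k}$. She is *accurate* if she endorses $R$. We repeatedly use the following observation.

> (E) If $k$ endorses both $P$ and $P'$, then the two profiles agree outside $k$. If two different students each endorse both, then $P=P'$.

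**Tests.** Student $i$ is *tested with $X$* if every other student submits the waiver $(i,X)$ and $|T(R_{-i})|\ge2$. Since there are at least three students, at most one is tested. Tests serve only to make false lists dominated.

**Appeals.** Student $i$ has an *appeal through $P$* if $P_{-i}=R_{-i}$, the pair $(i,P)$ is an upgrade, and all its witnesses endorse $P$. The appeal is for the school $F_i(P)$. It is *genuine* if $P=R$ and *spurious* otherwise.

A student has at most one appeal. Indeed, if she had appeals through $P$ and $P'$, Lemma 2 would give a common witness. That witness reports both $P_i$ and $P'_i$ as the list of $i$, so $P=P'$.

The witnesses of a spurious appeal are all inaccurate, and by Lemma 2 at least one of them belongs to $T(R)$.

**Withheld seats.** Granting a spurious appeal could overbook a school that has a single seat. The following rule prevents this.

Let $a$ be a school with $q_a=1$, let $i\ne j$, and let $P$ agree with $R$ outside $\{i,j\}$. Write $P^\circ=(R_i,P_{-i})$, and note that $P^\circ$ agrees with $R$ outside $j$. We say that $a$ is *withheld from $j$ by $(i,P)$* if:

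- (W1) $(i,P)$ is an upgrade with $F_i(P)=a$, and every student in $T(P)$ endorses $P$;
- (W2) $j\notin T(P)$ and $\mathrm{DA}_j(P^\circ)=a$;
- (W3) $R_i$ lists $a$ and ranks it above $\mathrm{DA}_i(P^\circ)$.

Let $H_j$ be the set of schools withheld from $j$ by some pair. It depends only on the other students' messages. If every school has at least two seats, then $H_j$ is always empty.

**The outcome.** Each student faces a menu:

| Status of $j$ | Menu |
|---|---|
| Tested with $X$ | $X$ |
| Not tested, inaccurate | Empty |
| Not tested, accurate | $C_j(R_{-j})\setminus H_j$, together with the school of her appeal, if any |

She receives the first school of her menu on $R_j$, or $\emptyset$ if there is none. Her menu does not depend on $R_j$.

**Example 1.** There are two schools with one seat each. Lists and priorities are as follows.

| $R_1$ | $R_2$ | $R_3$ | Priority at $a$ | Priority at $b$ |
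|---|---|---|---|---|
| $b$ | $a$ | $a$ | 1 | 2 |
| $a$ | $b$ | | 3 | 1 |
| | | | 2 | 3 |

DA assigns student 1 to $a$ and student 2 to $b$, and leaves student 3 out. Let $F$ be EADA, which has students 1 and 2 trade. Each is the other's only witness, so the trade does not depend on student 3's testimony.

Suppose that student 2 lists only $a$, while she and student 1 still endorse the original profile. Student 1 is now inaccurate and loses her seat. Student 2 keeps her appeal for $a$. DA would give $a$ to student 3 at the new lists, but that seat is withheld from her.

The next lemma records what a withheld seat implies.

**Lemma 3.** *Suppose that $a$ is withheld from $j$ by $(i,P)$. Then $P_i\ne R_i$, all witnesses of $(i,P)$ are inaccurate, and at least one of them lies in $T(P^\circ)$. Moreover,*
$$T(P^\circ)\subseteq T(P)\cup\{j\}\qquad\text{and}\qquad |T(P)|\le |T(P^\circ)|.$$
*If $a=\mathrm{DA}_j(R)$, then $T(P^\circ)=T(R)$.*

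*Proof.* Student $j$ is assigned at $P^\circ$ but not at $P$, so $P_i\ne R_i$. The witnesses endorse $P$ and are therefore inaccurate. By Lemma 2, one of them lies in $T(P^\circ)$.

By Lemma 1(b), $j\in T(P_{-i})$, so $j$ is the student displaced by the list $P_i$. Hence
$$T(P_{-i})=(T(P)\setminus\{i\})\cup\{j\}.$$
Both displayed claims follow by applying Lemma 1(b) to the list $R_i$. The last claim is Lemma 1(c) for student $j$. ∎

**Feasibility.** The construction defines a mechanism because of the following lemma, which is proved in the Appendix.

**Lemma 4.** *At every message profile, the outcome respects all capacities.*

**Lists are truthful.**

**Lemma 5.** *A message with a false list is weakly dominated by the message with the true list and the same testimony.*

*Proof.* The two messages face the same menu, and the true list selects the student's best element of that menu or $\emptyset$.

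Two different lists select differently from some set $X$ of at most two schools. Let all other students submit the waiver $(i,X)$. Let two of them list one school each, choosing different schools, and let the rest list nothing. Then $i$ is tested with $X$, and her true list does strictly better. ∎

**Accurate testimony yields $F$.**

**Lemma 6.** *If every student in $T(R)$ is accurate, then nobody is tested and the outcome is $F(R)$.*

*Proof.* A test of $i$ requires $|T(R_{-i})|\ge2$. By Lemma 1(b), some student other than $i$ then belongs to $T(R)$. She is accurate and so submits no waiver. Hence nobody is tested.

There is no spurious appeal, because one of its witnesses would be an inaccurate member of $T(R)$. By Lemma 3, no student's DA school is withheld, for the same reason.

Every student $i$ with $F_i(R)\ne\mathrm{DA}_i(R)$ belongs to $T(R)$ and has a genuine appeal. She selects its school, which she ranks above all of $C_i(R_{-i})$. Every other student receives her DA assignment, which is also her assignment under $F$. ∎

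**Some inaccurate student gains from accuracy.** Say that a student *corrects* her message if she keeps her list and changes her testimony to $R_{-i}$. For an inaccurate student with a truthful list, correcting never hurts. If she is tested, nothing changes. Otherwise she was receiving $\emptyset$.

**Lemma 7.** *Suppose that the lists are truthful and that some student in $T(R)$ is inaccurate. Then some inaccurate student in $T(R)$ strictly gains by correcting her message.*

*Proof.* Consider an inaccurate, untested student $j\in T(R)$. She gains by correcting unless every acceptable school in $C_j(R_{-j})$ is withheld from her. These schools include $\mathrm{DA}_j(R)$.

Suppose first that some student $i$ is tested. As in Lemma 6, there is $k\in T(R)\setminus\{i\}$, and she is inaccurate and untested. By (W1), withholding a seat requires at least two students to endorse a profile. Every student but $i$ submits a waiver, so nothing is withheld and $k$ gains.

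Suppose from now on that nobody is tested and, for a contradiction, that no inaccurate member of $T(R)$ gains. Take such a member $j$. Her school $a=\mathrm{DA}_j(R)$ is withheld from her by some $(i,P)$. By Lemma 3, this upgrade has an inaccurate witness $k\in T(R)$. Her school $a'=\mathrm{DA}_k(R)$ is in turn withheld from her by some $(i',P')$. Lemma 3 gives
$$T(R)\setminus\{j\}\subseteq T(P),\qquad T(R)\setminus\{k\}\subseteq T(P'). \tag{1}$$

We have $P\ne P'$, because $k\in T(P)\setminus T(P')$. By (W1) and (E), the sets $T(P)$ and $T(P')$ share at most one student.

*Case 1: they share exactly one student $c$.* Then $P$ and $P'$ agree outside $c$.

Suppose $c\ne i$. Then $P'_i=P_i\ne R_i$, so $i\in\{i',k\}$. Since $k$ is a witness of $(i,P)$, we have $k\ne i$. Hence $i=i'$, and $i$ is a second shared student, which is impossible.

So $c=i$, and $P'$ differs from $P$ only in the list of $i$. By Lemma 2, some witness of $(i,P)$ lies in $T(P')$. She is again a second shared student.

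*Case 2: they are disjoint.* By (1), $T(R)=\{j,k\}$. Lemma 3 shows that $T(P)$ and $T(P')$ have two members each, and that each upgrade has a witness in $T(R)$. Thus $k$ is the only witness of $(i,P)$, and $j$ is the only witness of $(i',P')$. In particular, $i,i'\notin\{j,k\}$, so $P_k=R_k$ and $P'_j=R_j$. The schools $a$ and $a'$ have one seat each, so they are distinct.

By Lemma 2, $j$ holds $a'$ in $\mathrm{DA}(P')$, so $a'$ is acceptable to her. By (W2), $k$ lists $a'$ in $P'$ and is unassigned in $\mathrm{DA}(P')$. Stability implies that $j$ outranks $k$ at $a'$. Symmetrically, $a$ is acceptable to $k$, and $k$ outranks $j$ at $a$.

All other students are unassigned in $\mathrm{DA}(R)$. By stability, those who list $a'$ are outranked there by $k$, and those who list $a$ are outranked there by $j$. Two consequences follow.

- Student $j$ obtains $a'$ under DA by listing it alone, so $a'\in C_j(R_{-j})$.
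- Student $k$ is assigned by DA at every profile that agrees with $R$ outside $j$, because nobody can take $a$ from her.

Since $j$ does not gain by correcting, $a'$ must also be withheld from her, by some $(i'',P'')$. The second consequence and Lemma 3 give $k\in T(P'')$. So $k$ endorses both $P$ and $P''$, and these profiles agree outside $k$.

Then $P''_i=P_i\ne R_i$, which forces $i''=i$. It follows that $P''_k=R_k=P_k$, and hence $P''=P$. But now
$$a'=F_i(P'')=F_i(P)=a,$$
a contradiction. ∎

**Equilibria.** Let $R$ now denote the true lists. By Lemma 5, every undominated message contains the student's true list.

For (i), let each $j\in T(R)$ send $m_j^*=(R_j,R_{-j})$. Let each other student send any undominated message. Call this profile $m^*$. By Lemma 6, nobody is tested and the outcome is $F(R)$.

A student who deviates remains untested, because her test status depends only on the others' messages. Inaccurate testimony gives her $\emptyset$. With accurate testimony, her true list is optimal, and Lemma 6 shows that it gives her $F_j(R)$. Thus $m^*$ is a Nash equilibrium.

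For $j\in T(R)$, inaccurate testimony is strictly worse than $m_j^*$ against $m^*_{-j}$. Any message or mixture that dominates $m_j^*$ must therefore use only the testimony $R_{-j}$. With that testimony fixed, no list ever does better than the true one. So $m_j^*$ is undominated, which proves (i).

For (ii), take a correlated equilibrium supported on undominated messages, and let $m$ lie in its support. If some member of $T(R)$ is inaccurate at $m$, Lemma 7 gives an inaccurate student $j$ who strictly gains by correcting at $m$.

All profiles in the support contain the same true lists. Hence her correction is always the same message $m_j^*$, and it never hurts her. Playing $m_j^*$ whenever $m_j$ is recommended is then strictly profitable, a contradiction. So every member of $T(R)$ is accurate at $m$, and Lemma 6 gives $F(R)$.

For (iii), all messages that survive the first round contain true lists, and $m^*$ survives it. Among the survivors, $m_j^*$ weakly dominates every other message of a student $j\in T(R)$, with strict preference against $m^*_{-j}$. After the second round, every member of $T(R)$ is therefore accurate, and Lemma 6 applies. This completes the proof of the theorem. ∎

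Applying the theorem to EADA answers the question posed in the Introduction.

**Corollary 1.** *Every market admits a finite mechanism that always has an undominated equilibrium, and in which every undominated equilibrium is Pareto efficient and weakly Pareto-dominates DA. The domination is strict whenever DA is inefficient.*

The theorem also applies to coarse priorities. Fix a tie-breaking order, and let $F$ apply the stable improvement cycles of Erdil and Ergin (2008) to the resulting DA matching. Every undominated equilibrium is then stable for the coarse priorities and is not Pareto-dominated by any other stable matching.

Theorem 1 is an implementation result under complete information. It does not make an improvement rule strategy-proof. Students who receive seats must know the other students' lists, and mistaken testimony costs a seat. The mechanism therefore identifies what equilibrium behavior permits, and we do not offer it for use in its present form.

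## 4. Conclusion

Every Pareto improvement over Deferred Acceptance can be made the unique outcome of undominated equilibrium play. This requires no extra seats, no transfers and no cooperation from students who end up unassigned. Neither Nash equilibrium nor undominated play alone can guarantee any improvement. How much of the gain survives when families know little about one another remains open.

## References

Abdulkadiroğlu, A., P. A. Pathak and A. E. Roth (2009). Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match. *American Economic Review* 99.

Alva, S. and V. Manjunath (2019). Strategy-proof Pareto-improvement. *Journal of Economic Theory* 181.

Bando, K. (2014). On the existence of a strictly strong Nash equilibrium under the student-optimal deferred acceptance algorithm. *Games and Economic Behavior* 87.

Cerrone, C., Y. Hermstrüwer and J. Ortega (2026). School choice with appeals. arXiv:2609.06865.

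Dubins, L. E. and D. A. Freedman (1981). Machiavelli and the Gale–Shapley algorithm. *American Mathematical Monthly* 88.

Dur, U. M. and T. Morrill (2020). What you don't know can help you in school assignment. *Games and Economic Behavior* 120.

Erdil, A. and H. Ergin (2008). What's the matter with tie-breaking? Improving efficiency in school choice. *American Economic Review* 98.

Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. *American Mathematical Monthly* 69.

Jackson, M. O. (1992). Implementation in undominated strategies: A look at bounded mechanisms. *Review of Economic Studies* 59.

Jackson, M. O., T. R. Palfrey and S. Srivastava (1994). Undominated Nash implementation in bounded mechanisms. *Games and Economic Behavior* 6.

Kesten, O. (2010). School choice with consent. *Quarterly Journal of Economics* 125.

Kojima, F. and M. Manea (2010). Axioms for deferred acceptance. *Econometrica* 78.

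Maskin, E. (1999). Nash equilibrium and welfare optimality. *Review of Economic Studies* 66.

McVitie, D. G. and L. B. Wilson (1971). The stable marriage problem. *Communications of the ACM* 14.

Palfrey, T. R. and S. Srivastava (1991). Nash implementation using undominated strategies. *Econometrica* 59.

Pápai, S. (2026). Singleton-attainability and transparent access in matching. arXiv:2609.27293.

Roth, A. E. (1982). The economics of matching: Stability and incentives. *Mathematics of Operations Research* 7.

Roth, A. E. (1986). On the allocation of residents to rural hospitals: A general property of two-sided matching markets. *Econometrica* 54.

Sjöström, T. (1994). Implementation in undominated Nash equilibria without integer games. *Games and Economic Behavior* 6.

## Appendix A. Deferred Proofs

### A.1 Proof of Lemma 1

(a) Let $C_i(R_{-i})$ be the set of schools that $i$ obtains with some list. DA assigns only listed schools and is strategy-proof, so each list yields its best school in this set, if it contains one.

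(b) Run DA without $i$, and then let her enter. From that point on, one student at a time is proposing. The process stops when a vacant seat is filled or when the proposing student exhausts her list. Students who were already unassigned never return, and enrolments never fall. If the process stops at a vacant seat, nobody is displaced. Otherwise enrolments are unchanged and only the last proposer drops out. If she is not $i$, then $i$ holds a seat.

(c) Let $x=\mathrm{DA}_i(r,R_{-i})$. The matching $\mathrm{DA}(r,R_{-i})$ remains stable when $i$ lists only $x$, or nothing if $x=\emptyset$. Apply the rural hospitals theorem to that profile.

(d) Nobody prefers a school with a vacancy to her DA assignment, so such a school receives no new student in a dominating matching. A full school cannot increase its enrolment. Hence no enrolment rises. Every member of $T(R)$ remains assigned, so all enrolments are unchanged and nobody else is assigned. ∎

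### A.2 Proof of Lemma 4

Call a student *served* if she receives a school. If somebody is tested, all other students are inaccurate and untested, so at most one student is served.

Assume that nobody is tested. Only accurate students are then served. A student outside $T(R)$ lists no school of $C_j(R_{-j})$, so she can be served only through an appeal, and that appeal must be spurious.

**Case A: the DA school of some accurate student is withheld from her.** Let $a=\mathrm{DA}_j(R)$ be withheld from the accurate student $j$ by $(i,P)$. By Lemma 3, $T(R)\subseteq T(P)\cup\{j\}$. The same lemma shows that all witnesses of $(i,P)$ are inaccurate and that one of them, $k$, lies in $T(R)$.

We first show that no student $l\notin\{i,j\}$ is served. Such a student would be accurate, and hence outside $T(R)$. She would therefore have a spurious appeal through some $P'$.

Lemma 1(c) gives $T(R_{-l})=T(R)$. By Lemma 1(b), the witnesses of her appeal include all but at most one member of $T(R)$. They exclude $j$, who is accurate, so they include $k$. Thus $k$ endorses both $P$ and $P'$. But $P_i\ne R_i=P'_i$ and $i\ne k$, contradicting (E).

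It remains to check that $i$ and $j$ do not share a school. If $i$ is served, she is accurate and endorses $P$. Hence $P_{-i}=R_{-i}$ and $P^\circ=R$. She has an appeal for $a$, and by (W3) she selects it. Student $j$ does not receive $a$. It is withheld from her, and it cannot be the school of her appeal, because it lies in $C_j(R_{-j})$ (Lemma 2).

**Case B: no accurate student has her DA school withheld.** Every served student now receives either her DA school or the school of her appeal.

If some accurate student has a genuine appeal, then all of $T(R)$ is accurate, and the outcome is $F(R)$ by Lemma 6. Assume that none does. Let $N$ be the set of accurate students who have a spurious appeal. Every served student belongs to $N$ or is an accurate member of $T(R)$.

If $N$ is empty, all served students receive their DA schools, which is feasible.

If $N=\{i\}$, the witnesses of her appeal are inaccurate and include all but at most one member of $T(R_{-i})$. Since $T(R)\setminus\{i\}\subseteq T(R_{-i})$, at most two students are served.

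Now let $i$ and $l$ be distinct members of $N$, with appeals through $P$ and $P'$ and witness sets $W$ and $W'$. These sets are nonempty, and they contain neither $i$ nor $l$, who are accurate. They are disjoint by (E), since $P_i\ne R_i=P'_i$.

Let $R_{-il}$ be the profile in which both $i$ and $l$ have empty lists, and put $Z=T(R_{-il})$. Since $l\notin T(P)$, Lemma 1(c) gives $T(P)=T(P_i,R_{-il})$. By Lemma 1(b), $W$ is a subset of $Z$ that omits at most one student. The same holds for $W'$. Hence $W$ and $W'$ are singletons and $Z=W\cup W'$. We draw two conclusions.

*First, the accurate members of $T(R)$ lie in $\{i,l\}$.* Two applications of Lemma 1(b) give $T(R)\subseteq Z\cup\{i,l\}$, and both members of $Z$ are inaccurate.

*Second, the two appeals are for different schools.* Each of $P_i$ and $P'_l$ displaces a student when added to $R_{-il}$. By Lemma 1(b) and (c), $\mathrm{DA}(P)$ and $\mathrm{DA}(P')$ both have the enrolments of $\mathrm{DA}(R_{-il})$. By Lemma 2, their sets of occupied schools are $\{F_i(P),\mathrm{DA}_i(P)\}$ and $\{F_l(P'),\mathrm{DA}_l(P')\}$, so these two sets coincide.

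If $F_i(P)=F_l(P')$, then $\mathrm{DA}_i(P)$ and $\mathrm{DA}_l(P')$ are the same school $b$. Delete $i$, $l$ and one seat at $b$. The matchings $\mathrm{DA}(P)$ and $\mathrm{DA}(P')$ both restrict to stable matchings of the remaining market. The rural hospitals theorem gives $W=W'$, a contradiction.

If $|N|\ge3$, the first conclusion, applied to every pair in $N$, shows that no member of $T(R)$ is accurate. All served students then receive the schools of their appeals, and these are distinct by the second conclusion. If $|N|=2$, the first conclusion shows that at most two students are served.

We are left with at most two served students. They can violate a capacity only by sharing a school $a$ with $q_a=1$. This cannot happen if both receive their DA schools, or if both receive the schools of their appeals.

So suppose that $i\in N$ receives $a$ by her appeal through $P$, and that the other served student $j$ receives $a=\mathrm{DA}_j(R)$. Here $P^\circ=R$. Every member of $T(P)$ endorses $P$, including the accurate student $i$. Student $j$ is accurate and so lies outside $T(P)$. Student $i$ selected $a$ over her DA assignment. Thus (W1)–(W3) hold and $a$ is withheld from $j$, contrary to the assumption of Case B. ∎
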